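# Cascades of island bifurcations from combined stretching-and-folding and cutting-and-shuffling

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-mixing islands in maps that both stretch and cut have been seen numerically to switch from containment by invariant manifolds to containment by a cutting line, and to lose chains of periodic points at the cut. We give a rigorous theory of both bifurcations for the map in which they were found, a model of a less-than-half-full spherical tumbler. In the limit of half fill we obtain the island and its containment bifurcation in closed form, for equal or unequal rotation angles. We then show that containment by a cutting line is not a single regime: for all but countably many fill levels, the island detaches from the cutting line and reattaches to it infinitely many times as the common rotation angle varies. Finally, we prove that chains of odd period $q$ are annihilated in two steps, which change the Poincaré index by $\pm q$ and are spaced according to the ratio $\cos^2(\pi/q)$. The key step is a reduction modulo 2 which shows that no resonant coefficient of odd order vanishes.

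## I. Introduction

Mixing by stretching-and-folding is described by the theory of smooth maps [2], and mixing by cutting-and-shuffling by that of piecewise isometries [3–5]. Less is known when both act at once. The biaxial spherical tumbler (BST) map [3] is a natural test case, since it only cuts when the tumbler is half full, and also stretches when it is less than half full.

Smith, Umbanhowar, Ottino and Lueptow [1] found two bifurcations of this map numerically. In the *containment bifurcation*, a period-1 island bounded by stable and unstable manifolds grows until it meets a cutting line, after which it shrinks while staying tangent, or almost tangent, to that line. In *periodic point annihilation*, a resonant chain collides with the cutting line and disappears. They saw a few chains of low period briefly detach the island from the cutting line, for fill parameters $h>0.7$, and they expected annihilation to be generic. Related studies concern the period-1 structures of the BST flow with a thick flowing layer [6], invariant curves and islands that meet a singular line [7,8], and the expulsion of resonances from islands of smooth maps [9]. To our knowledge, neither bifurcation of [1] has been proved or located analytically.

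Here we ask where these bifurcations occur and how many there are. The answers are as follows.

- Near half fill, the containment bifurcation lies on an explicit surface in parameter space. For equal angles it is at $\Theta=\pi(1-h/\sqrt2)$ to first order in $h$, and the limiting critical island contains all the others (Theorem 1).
- For every transcendental $h\in(0,1)$ there are infinitely many containment bifurcations. Near the angle at which the island disappears, they are more closely spaced than any power of the distance to that angle (Theorem 2).
- Annihilation occurs for all sufficiently large odd periods, near a dense set of explicit fill levels, and obeys a universal spacing law (Theorem 3).

Genericity arguments cannot give the last two results, because the map is fixed and its resonances might be degenerate. We exclude this by arithmetic. The idea of proving nondegeneracy by reduction modulo 2 is Gleason's, from the dynamics of quadratic polynomials [11]. The detachment mechanism is the one observed in [1].

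## II. The biaxial spherical tumbler map

The BST map $M$ acts on the cap $S=\{x^2+y^2+z^2=1,\ y\le -h\}$, where $0<h<1$. It consists of a rotation by $\theta_z$ about the $z$-axis followed by a rotation by $\theta_x$ about the $x$-axis. A particle that reaches the rim $\partial S$ crosses the flowing layer instantly [1,3]. We take $0<\theta_x,\theta_z<\pi$ and write $a=-x$, $b=z$, $Y=-y$, and

$$
w(t)=\sqrt{1-h^2-t^2},\qquad \gamma_j(t)=2\arctan\frac{w(t)}{h}-\theta_j\quad(j=x,z).
$$

A particle that crosses the layer exactly once during a rotation is moved by

$$
T_z:\ Y+ia\mapsto e^{-i\gamma_z(b)}(Y+ia),\qquad T_x:\ Y+ib\mapsto e^{i\gamma_x(a)}(Y+ib),\tag{1}
$$

with the third coordinate fixed. These are analytic area-preserving maps, and they extend beyond the rim. A particle crosses exactly once precisely when its image under (1) lies in $S$. For such particles $M=f:=T_xT_z$, and the cutting lines are $T_z^{-1}\partial S$ and $f^{-1}\partial S$.

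We use two classical results.

**KAM theorem** [12,13]. Consider an exact area-preserving analytic perturbation, of size $\eta$, of an annulus map $(\varphi,s)\mapsto(\varphi+\omega(s),s)$ whose twist $\omega'$ is of order $\nu\le1$.

- (a) As $\eta/\nu\to0$, every circle $s=\text{const}$ is within $o(1)$ of an invariant graph on which all orbits are dense.
- (b) There is an absolute constant $C$ with the following property. If $\eta(\delta\nu)^{-C}$ is small, each angle in the interior of the range of $\omega$ that satisfies $|\omega/2\pi-p/q|\ge\delta q^{-3}$ for all $p/q$ is the rotation angle of such a graph. The graph lies within $O(\eta(\delta\nu)^{-C})$ of the unperturbed circle and depends continuously on parameters.

An invariant open set that meets one of these KAM curves contains it, because orbits on the curve are dense.

**Birkhoff's theorem** [14]. An invariant Jordan curve that winds around the annulus of an area-preserving twist map is a Lipschitz graph. The Lipschitz constant is locally uniform in the map.

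### A. Period-1 points

The once-crossing period-1 points solve $\gamma_x(a)=\gamma_z(b)=0$. Those with $ab>0$ are elliptic and those with $ab<0$ are hyperbolic [1]. Let $e$ be the one with $a,b>0$.

The *island* $U$ is the union of all Jordan domains that contain $e$ and no other period-1 point, and that $M$ maps onto themselves without cutting. The *gap* $d$ is the distance from $U\cup T_zU$ to $\partial S$. Thus $d=0$ exactly when the island touches a cutting line.

The map $\iota(a,b)=(-a,-b)$ conjugates each $T_j$ to its inverse. The second island is therefore $\iota T_zU$, and it has the same area and gap as $U$. So the two islands bifurcate at the same parameters, although [1] reports different bifurcation points.

For equal angles $\theta_x=\theta_z=\Theta$ we have $e=(u,u)$, where $u^2=1-h^2\sec^2(\Theta/2)$. This point reaches the rim, at $2u^2=1-h^2$, when $\Theta$ decreases to

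$$
\Theta_a(h)=2\arccos\sqrt{\frac{2h^2}{1+h^2}} .
$$

We write $\Theta=\Theta_a+\epsilon$. At $e$, the maps $T_z$ and $T_x$ linearize to $(\xi_1,\xi_2)\mapsto(\xi_1+k\xi_2,\xi_2)$ and $(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2-k\xi_1)$, with

$$
k=\frac{2hu\sqrt{1-2u^2}}{(1-u^2)\,w(u)} .
$$

The multipliers are $\lambda^{\pm1}$, where $\lambda=e^{i\alpha}$ and $k=2\sin(\alpha/2)$. At $\epsilon=0$,

$$
k=\frac{4h^2}{1+h^2},\qquad u\,\partial_u\ln k=\frac{h^4+4h^2-1}{h^2(1+h^2)}.\tag{2}
$$

Hence $\partial_h\alpha>0$ there, and $\partial_\epsilon\alpha\ne0$ unless $h^2=\sqrt5-2$.

### B. Resonances

Let $0<p/q<1/2$ be in lowest terms. By (2), $\alpha=2\pi p/q$ at $\epsilon=0$ when $h$ equals

$$
h_{p/q}=\sqrt{\frac{\sin(\pi p/q)}{2-\sin(\pi p/q)}} .\tag{3}
$$

There the map has the resonant normal form

$$
\zeta\mapsto\zeta e^{i\Omega(|\zeta|^2)}+c\,\bar\zeta^{\,q-1}+O(|\zeta|^q),\qquad \Omega(I)=\alpha+\tau I+\cdots.\tag{4}
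$$

**Lemma 1.** *If $q\ge3$ is odd, then $c\neq0$.*

The proof is in Appendix A. It has two consequences.

First, at $\epsilon=0$ *the twist coefficient $\tau$ vanishes for only finitely many $h$, all algebraic.* Indeed, the standard formula [15] gives $i\lambda\tau=2|c|^2/(\lambda^2-\bar\lambda)$ plus terms that are regular at $\lambda^3=1$. Here $c$ is the coefficient of $\bar\zeta^2$. By Lemma 1 with $q=3$, $\tau$ is unbounded on both sides of $h_{1/3}$. It is analytic elsewhere, so its zeros are isolated. They are given by an algebraic condition over $\mathbb Q$, which proves the claim.

Second, if $q\ge5$ is odd and $\tau\ne0$, Meyer's theorem [10] applies for $(h,\epsilon)$ near $(h_{p/q},0)$. Apart from $e$, the only period-$q$ points near $e$ form *one elliptic orbit and one hyperbolic orbit*. They exist on one side of the curve $\alpha=2\pi p/q$, at a radius $r$ given by

$$
\tau r^2=(2\pi p/q-\alpha)(1+o(1)).\tag{5}
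$$

The two orbits alternate at angular spacing $\pi/q+O(r)$. They are the $2q$ simple zeros of the radial displacement $qr^{q-1}\,\mathrm{Re}(\bar\lambda ce^{-iq\varphi})+O(r^q)$ of the $q$th iterate, taken along the curve on which its angular displacement vanishes.

## III. Interplay between the islands and the cutting lines

### A. Elliptic island containment bifurcation

Write $\theta_j=\pi-2h\kappa_j$. For small $h$, the point $e$ exists when $\kappa_x,\kappa_z>1$ and $\kappa_x^{-2}+\kappa_z^{-2}>1$. Fix such a pair and define

$$
\mathcal H(a,b)=V_x(a)+V_z(b),\qquad V_j(t)=\kappa_jt-\arcsin t,\qquad \Phi(\kappa)=\sqrt{\kappa^2-1}-\arccos\frac1\kappa,
$$

$$
\mathcal H_s=|\Phi(\kappa_x)-\Phi(\kappa_z)|,\qquad \mathcal H_c=\sqrt{\kappa_x^2+\kappa_z^2}-\frac\pi2,\qquad \mathcal H_0=\max(\mathcal H_s,\mathcal H_c).
$$

Let $t_j=(1-\kappa_j^{-2})^{1/2}$. Let $U_0$ be the component of $\{\mathcal H>\mathcal H_0\}$, in the hemisphere $Y>0$, that contains $e_0=(t_x,t_z)$.

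Call a value of $\mathcal H$ *exceptional* if it is taken at one of the poles $|a|=1$, $|b|=1$, or at a critical point of the restriction of $\mathcal H$ to the equator $Y=0$. There are finitely many such values.

**Theorem 1.** *As $h\to0$, the following hold.*

1. *The area of the symmetric difference of $U$ and $U_0$ tends to zero.*
2. *If $\mathcal H_c\ge\mathcal H_s$, then $d\to0$. If $\mathcal H_c<\mathcal H_s$, then $U_0$ is bounded by separatrices, and $\liminf d>0$ provided $\mathcal H_s$ is not exceptional. The limiting bifurcation surface is therefore*

$$
\sqrt{\kappa_x^2+\kappa_z^2}-\frac\pi2=|\Phi(\kappa_x)-\Phi(\kappa_z)|.\tag{6}
$$

3. *For $\kappa_x=\kappa_z=\kappa$, the proviso always holds, and (6) gives $\kappa_c=\pi/(2\sqrt2)$. The sets $U_0$ increase with $\kappa$ up to $\kappa_c$ and decrease afterwards.*

*Proof.* Away from the poles, $\gamma_j=2hV_j'+O(h^3)$. So $f$ agrees up to $O(h^2)$ with the time-$2h$ map of the flow

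$$
\dot a=-Y\mathcal H_b,\qquad \dot b=Y\mathcal H_a,\qquad \dot Y=a\mathcal H_b-b\mathcal H_a .
$$

This flow conserves $\mathcal H$, and orbits of $f$ follow it for $O(1/h)$ iterations. It crosses the equator transversally at every non-exceptional level.

*The set $U_0$.* Each $V_j$ is odd, increases for $|t|<t_j$, decreases for $|t|>t_j$, and has $V_j(t_j)=\Phi(\kappa_j)$. Hence $\mathcal H$ has a maximum at $e_0$, a minimum at $-e_0$, and two saddles with values $\pm\mathcal H_s$.

In the region $\mathcal Q=\{a>-t_x,\ b>-t_z\}$, $\mathcal H$ decreases along every ray from $e_0$. Its largest value on the straight sides of $\mathcal Q$ is $\mathcal H_s$, taken at a saddle.

Within $\mathcal Q$, changing a negative coordinate to its absolute value increases $\mathcal H$. So its largest value on the equatorial side is taken at a point $(\cos t,\sin t)$ with $0\le t\le\pi/2$. There $\mathcal H=\kappa_x\cos t+\kappa_z\sin t-\pi/2$, whose maximum is $\mathcal H_c$. The maximizing point is an equilibrium of the flow.

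Thus $U_0\setminus\{e_0\}$ is filled by closed orbits, and $\partial U_0$ contains an equilibrium. The period is analytic in the level and diverges at $\partial U_0$, so the twist is nonzero off a discrete set of levels. By KAM (a), every compact subset of $U_0$ lies in $U$ for small $h$. In particular, $d\to0$ if $\mathcal H_c\ge\mathcal H_s$.

*The upper bound.* Each saddle is joined to the equator by one coordinate segment on which $\mathcal H$ increases and by another on which it decreases. So no closed level curve encloses a saddle. By an index count, a closed regular level curve encloses exactly one extremum, and it therefore lies in $U_0$ or in $-U_0$.

Take regular, non-exceptional levels just above and just below $\mathcal H_0$. Each of their components outside $\pm U_0$ is an arc along which the flow crosses the equator in bounded time. For small $h$ the particles on such an arc leave $S$ under $f$, so $U$ does not meet it.

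A closed component in $-U_0$ can be replaced by a nearby KAM curve. The island does not meet that curve either, since an invariant Jordan domain containing it would contain a second period-1 point.

As $U$ is connected, it lies in the union of $U_0$ and an arbitrarily thin neighborhood of $\{\mathcal H=\mathcal H_0\}$. This proves part 1.

Suppose that $\mathcal H_c<\mathcal H_s$ and that $d\to0$ along a sequence. Then points of $U$ approach an equatorial point at level $\mathcal H_s$. If that level is not exceptional, these points leave $S$ in forward or backward time, which is impossible. This proves part 2.

*Equal angles.* Here $\mathcal H_s=0$. For $\kappa<\kappa_c$, $\mathcal H$ has no zero on the equatorial arcs where $ab\ge0$. On the other two arcs it equals $\pm(\sqrt2\kappa\sin t-2t)$ with $|t|\le\pi/4$, whose only zero is simple. So $0$ is not exceptional.

By the monotonicity of $V_j$, we have $U_0=\{a+b>0,\ \mathcal H>\mathcal H_0\}$. On this half-disc, $\partial_\kappa(\mathcal H-\mathcal H_0)$ equals $a+b>0$ for $\kappa<\kappa_c$, and equals $a+b-\sqrt2<0$ for $\kappa>\kappa_c$. This proves part 3. ∎

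In the normalization $\Theta^*=\Theta/(2\arccos h)$ of [1], the transition is, to first order in $h$, at

$$
\Theta^*_{\rm crit}=1-\Big(\frac1{\sqrt2}-\frac2\pi\Big)h .
$$

Even at $h=1/2$ this gives $0.965$, close to the value $0.9621$ computed in [1].

### B. Cascade of containment bifurcations

From here on, the angles are equal and $h$ need not be small.

**Theorem 2.** *Let $h\in(0,1)$ be transcendental, and let $n\ge3$. For all sufficiently small $\epsilon>0$:*

1. *$d\le\epsilon^n$ at $\Theta=\Theta_a+\epsilon$.*
2. *The interval of angles $\Theta_a+[\epsilon,\epsilon+\epsilon^n]$ contains both an angle at which $d=0$ and an open interval on which $d>0$.*

*In particular, the island detaches and reattaches infinitely many times as $\Theta\downarrow\Theta_a$.*

We first describe the island for small $\epsilon$. We work with $T_zU$ and with $g=T_zT_x$, which is conjugate to $f$. The reflection $\sigma(a,b)=(b,a)$ satisfies $T_x=\sigma T_z^{-1}\sigma$, so $\sigma g\sigma=g^{-1}$. Let $P$ be the point of the rim with $a=b>0$.

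Suppose that at $\epsilon=0$ we have $\tau\ne0$, $\partial_\epsilon\alpha\ne0$, and $\lambda^j\neq1$ for $1\le j\le N$, where $N\ge4$. The reversible Birkhoff normal form then gives area-preserving coordinates, analytic in nearby parameters, in which

$$
\sigma(\zeta)=\bar\zeta,\qquad g(\zeta)=\zeta e^{i\Omega(|\zeta|^2)}+O(|\zeta|^N).
$$

The point $P$ lies at $\zeta=R$, with $R>0$ of order $\epsilon$. Put $\zeta=R\sqrt s\,e^{i\varphi}$. On bounded annuli away from $s=0$,

$$
g(\varphi,s)=(\varphi+\Omega(R^2s),\,s)+O(\epsilon^{N-1}),\tag{7}
$$

and the twist is of order $\epsilon^2$. The rim is the graph $s=B(\varphi)$, where $B=\sec^2\varphi+O(\epsilon)$ in $C^2$ for $|\varphi|\le1$. Thus

$$
B\ \text{is even},\qquad B(0)=1,\qquad B''\ge1,\qquad P=(0,1).\tag{8}
$$

An uncut orbit must also keep its $T_x$-images in $S$. The linearization of $g$ preserves $\xi_1^2-k\xi_1\xi_2+\xi_2^2$, and that of $T_x$ carries this form to $\xi_1^2+k\xi_1\xi_2+\xi_2^2$. The rim is $\xi_1+\xi_2=\text{const}$ to first order. Comparing the maxima of $\xi_1+\xi_2$ on the two ellipses shows that this second condition holds automatically for

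$$
s<\frac{2+k}{2-k}-o(1).\tag{9}
$$

By KAM (a), there are KAM curves just inside and just outside $s=1$. The inner one lies in $T_zU$. The outer one leaves $S$, so $T_zU$ lies inside it, where (9) holds. By Birkhoff's theorem and compactness, *$d=0$ if and only if some invariant graph lies in $\{s\le B\}$ and touches $B$.* The set of parameters with $d=0$ is closed.

For a fraction $p/q$, let $F$ be the lift of $g^q$ with $2\pi p$ subtracted from the angle. The iterates of a shear grow only polynomially. Hence, for an absolute constant $C$,

$$
F(\varphi,s)=(\varphi+q\Omega(R^2s)-2\pi p,\ s)+O(q^C\epsilon^{N-1})\quad\text{in }C^4 .\tag{10}
$$

A derivative with respect to a parameter costs at most one more power of $\epsilon$.

**Lemma 2.** *Suppose that $q^C\epsilon^{N-3}$ is small, with $C$ a sufficiently large absolute constant. If the angular displacement of $F$ vanishes at $P$, then $F(P)=P$. If also $\operatorname{tr}DF(P)\ne2$, then there are open intervals of angles, arbitrarily close to the given one, on which $d>0$.*

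The proof is in Appendix B.

*Proof of Theorem 2.* By Sec. II, a transcendental $h$ satisfies the assumptions above for every $N$. Take $N$ large compared with $n$. The function $\omega(h,\epsilon)=\Omega(R^2)=\alpha+O(\epsilon^2)$ has both partial derivatives nonzero. Let $J=[\epsilon,\epsilon+\epsilon^n]$.

*Tangency.* Apply KAM (b) with $\delta=\epsilon^{n+3}$. The excluded angles have measure $O(\delta)$, so there is a KAM curve within $O(\epsilon^{n+1})$ below $s=1$. This gives part 1.

Now choose an admissible rotation angle that $\omega$ attains in the middle third of $J$. Its KAM curve lies strictly inside $S$ at one end of $J$, and passes beyond $P$ at the other. By continuity, it touches the rim from inside at some point of $J$. There $d=0$.

*Detachment.* Choose a prime $q$ between $\epsilon^{-n-1}$ and $2\epsilon^{-n-1}$. Choose $p$ so that $\omega$ attains $2\pi p/q$ in the middle third of $J$.

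For parameters $(h',\epsilon')$ with $|h'-h|=O(\epsilon)$ and $0<\epsilon'\le2\epsilon$, Eq. (10) shows that the angular displacement of $F$ at $P$ vanishes when

$$
\omega(h',\epsilon')=\frac{2\pi p}{q}+O(q^C\epsilon'^{\,N-1}).
$$

The error is small in $C^1$. By the implicit function theorem, the solutions form one analytic arc $h'=h'(\epsilon')$. The arc passes through a point $(h,\epsilon_*)$ with $\epsilon_*$ in the interior of $J$, and it tends to $(h_{p/q},0)$ as $\epsilon'\to0$. By Lemma 2, $P$ has period $q$ along the whole arc.

As $\epsilon'\to0$, the point $P$ approaches $e$. Since $h_{p/q}$ is close to $h$, the twist there is nonzero. By Lemma 1 and Meyer's theorem, $P$ is then elliptic or hyperbolic. So the analytic function $\operatorname{tr}DF(P)-2$ is not identically zero on the arc, and its zeros are isolated.

The map $g$ is built from $h$ and $\cos\Theta$ by arithmetic operations and square roots. The set

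$$
\{(h',\cos\Theta):\ g^q(P)=P,\ \operatorname{tr}Dg^q(P)=2\}
$$

is therefore semialgebraic over $\mathbb Q$. Near the arc, the first equation defines the arc itself, so each zero on the arc is an isolated point of this set. By the Tarski–Seidenberg theorem [16], such points have algebraic coordinates.

Since $h$ is transcendental, $\operatorname{tr}DF(P)\neq2$ at $(h,\epsilon_*)$. Lemma 2 now gives an open subinterval of $J$ on which $d>0$. ∎

Part 1 shows why these detachments are hard to see numerically: the gap is smaller than every power of the island's size.

### C. Periodic point annihilation

**Theorem 3.** *The following holds for all but finitely many reduced fractions $p/q\in(0,1/2)$ with $q\ge5$ odd. For $h$ sufficiently close to $h_{p/q}$ on one side, there are angles $\Theta_0,\Theta_1,\Theta_2$ near $\Theta_a$, in monotone order, with these properties.*

1. *An elliptic and a hyperbolic orbit of period $q$ are born from $e$ at $\Theta_0$. One is annihilated on a cutting line at $\Theta_1$, and the other at $\Theta_2$.*
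2. *The total Poincaré index of the fixed points of $M^q$ whose orbits stay near $e$ changes from $1$ to $1\pm q$ at $\Theta_1$, and returns to $1$ at $\Theta_2$.*
3. *The island is detached on intervals of angles arbitrarily close to $\Theta_1$.*
4. *As $h\to h_{p/q}$,*

$$
\frac{\Theta_1-\Theta_0}{\Theta_2-\Theta_0}\to\cos^2\frac\pi q .
$$

*Proof.* Discard the finitely many fractions for which $\tau$ or $\partial_\epsilon\alpha$ vanishes at $(h_{p/q},0)$. For $h$ on one side of $h_{p/q}$, we have $\alpha=2\pi p/q$ at a small value $\epsilon_0>0$. This defines $\Theta_0$.

By Sec. II B, the two orbits appear there. By (5), $r^2$ is asymptotically proportional to $|\Theta-\Theta_0|$. So $r$ becomes comparable to $R$ when $|\Theta-\Theta_0|=O(\epsilon_0^2)$, and over this range $R$ is constant up to a factor $1+o(1)$.

By reversibility, one orbit has a point at $\varphi=0$. The other therefore has points at $\varphi=\pm\pi/q+o(1)$. The rim is $\operatorname{Re}\zeta=R(1+o(1))$. Hence the first orbit reaches it at $r\sim R$, and the second at $r\sim R\sec(\pi/q)$. Both crossings are transversal, since $|dr/d\Theta|$ is of order $1/r$.

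Neither orbit is cut earlier. This follows from (9), because

$$
\sqrt{\frac{2+k}{2-k}}=\frac{1+\sin(\alpha/2)}{\cos(\alpha/2)}>\sec\frac\pi q .
$$

After its crossing, an orbit of $g$ is no longer an orbit of the tumbler. This proves parts 1 and 4.

The elliptic points, including $e$, have index $+1$ and the hyperbolic points have index $-1$, which gives part 2. At $\Theta_1$ the point $P$ is a nondegenerate fixed point of $F$, so Lemma 2 with $N=4$ gives part 3. ∎

The values $h_{p/q}$ in Theorem 3 are dense in $(0,1)$. So regions of detachment like the bands seen in [1] accumulate on the entire curve $\Theta=\Theta_a(h)$.

## IV. Conclusions

Containment of a BST island by a cutting line has two levels of structure. On the scale of the tumbler, and near half fill, there is one transition, given by Eq. (6). On finer scales, tangency is interrupted infinitely often for every transcendental fill parameter. The chains responsible are nondegenerate, and their annihilation changes the local Poincaré index by arbitrarily large amounts.

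Several questions remain. Theorem 1 is asymptotic in $h$, and it gives $d\to0$ rather than exact tangency. Theorems 2 and 3 concern equal angles near $\Theta_a$. Theorem 2 leaves out algebraic values of $h$, and Lemma 1 leaves out even periods. Future work could address these cases and a flowing layer of finite thickness.

## Appendix A: Proof of Lemma 1

**Integrality.** Measure lengths in units of $u$, and put $H=h/u$ and $\ell=2-k$. At $\epsilon=0$, Eq. (2) gives

$$
H^2=\frac k\ell,\qquad 1+H^2=\frac2\ell,\qquad w^2=2-b^2,\qquad Y^2=2+H^2-a^2-b^2,
$$

where $w=w(b)$.

Let $\mathcal O$ be the valuation ring of a prime above 2 in the number field $\mathbb Q(\lambda,k,H,\sqrt2)$, and let $\mathfrak m$ be its maximal ideal. Since $\prod_{j=1}^{q-1}(1-\lambda^j)=q$ is odd, every factor is a unit of $\mathcal O$. As $k^2=(1-\lambda)(1-\lambda^{-1})$, the numbers $k$, $\ell$ and $H$ are units too.

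Put $a=1+\sqrt2X$ and $b=1+\sqrt2Z$. Then

$$
w^2=(1-\sqrt2Z)^2-4Z^2,\qquad Y^2=\Big(H-\frac{\sqrt2(X+Z)}H\Big)^2-4\Big(\frac{X^2+Z^2}k+\frac{XZ}{H^2}\Big).
$$

Because $\sqrt{1-4t}\in1+2t\,\mathbb Z[[t]]$, both $w$ and $Y$ lie in $\mathcal O[[X,Z]]$. Writing $w=1-\sqrt2W$, we get

$$
W\equiv Z\pmod{\sqrt2},\qquad HY\equiv H^2-\sqrt2(X+Z)\pmod 2.\tag{A1}
$$

**The shears.** The angle $\gamma=\gamma_z(b)$ satisfies $\tan(\gamma/2)=H(w-1)/(H^2+w)$. The series $\Delta=(H^2+w^2)/2=1/\ell-\sqrt2W+W^2$ is invertible in $\mathcal O[[Z]]$, and

$$
1-\cos\gamma=\frac{kW^2}\Delta,\qquad \sin\gamma=-\frac{HW(\sqrt2-\ell W)}\Delta .
$$

The maps $T_z^{\pm1}$ send $a$ to $a_\pm=a\cos\gamma\mp Y\sin\gamma$. Hence

$$
a_+-a=\frac W\Delta\Big[\sqrt2HY-W(ka+\ell HY)\Big],\qquad a_++a_--2a=-\frac{2kaW^2}\Delta .\tag{A2}
$$

Modulo 2 we have $\ell\equiv k$, so (A1) gives $ka+\ell HY\equiv\sqrt2kZ$. The bracket in (A2) is thus congruent to $\sqrt2(H^2+kZ^2)\equiv\sqrt2k\Delta$, and $a_+-a\equiv\sqrt2kZ$.

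It follows that $T_z^{\pm1}$ send $X$ to

$$
X\pm kZ+\sqrt2\,G^\pm(X,Z),
$$

where $G^\pm\in\mathcal O[[X,Z]]$ have order at least two. The second identity in (A2) gives

$$
G^-\equiv G^++\frac{k^2Z^2}{1+kZ^2}\pmod{\mathfrak m}.\tag{A3}
$$

Since $T_x=\sigma T_z^{-1}\sigma$, we obtain $f=L+\sqrt2\,\mathcal N$. Here $L$ is the linear part, $\mathcal N$ has coefficients in $\mathcal O$, and

$$
\mathcal N\equiv\big(G^+(X,Z),\ kG^+(X,Z)+G^-(Z,X+kZ)\big)\pmod{\mathfrak m}.
$$

**The obstruction.** Suppose that $c=0$. Treat $\zeta$ and $\bar\zeta$ in (4) as independent variables. The curve $(\zeta,\bar\zeta)=(t,0)$ then gives a series $v(t)=\sum_{j\ge1}v_jt^j$ with

$$
f(v(t))=v(\lambda t)+O(t^q).
$$

Rescale $t$ so that $v_1=(1,\mu)$, where $\mu=(\lambda-1)/k$. Then $\mu^2=-\lambda$ and $1+k\mu=\lambda$. Modulo $\mathfrak m$, this gives $\mu^q\equiv1$ and $\mu+k\equiv\mu^{-1}$.

For $2\le j\le q-1$,

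$$
(\lambda^j-L)v_j=\sqrt2\,[t^j]\,\mathcal N(v(t)),
$$

where $[t^j]$ extracts a coefficient. For $j\le q-2$, the determinant $(\lambda^j-\lambda)(\lambda^j-\lambda^{-1})$ is a unit. By induction, $v_j\in\sqrt2\,\mathcal O^2$ for these $j$.

For $j=q-1$, the matrix $\lambda^{-1}-L$ has image spanned by $v_1$. The linear form $\mu X-Z$ must therefore annihilate $[t^{q-1}]\mathcal N(v(t))$. Reducing modulo $\mathfrak m$, we find

$$
0\equiv[t^{q-1}]\Big(\mu^{-1}G^+(t,\mu t)+G^-(\mu t,\mu^2t)\Big).
$$

Now substitute (A3). The two $G^+$ terms give a multiple of $\mu^{-1}+\mu^{q-1}\equiv0$. Since $q-1$ is even, the remaining term contributes $k^{(q+1)/2}\mu^{2q-2}$, which is a unit. This is a contradiction, so $c\ne0$. ∎

## Appendix B: Proof of Lemma 2

**Setup.** Replacing $F$ by $F^{-1}$ if necessary, assume that the twist is positive. Let $\nu=q|\tau|R^2$. Let $D(\varphi,s)$ be the angular displacement of $F$.

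For a step $(\varphi,s)\mapsto(\varphi',s')$, Eq. (10) shows that the midpoint $(\bar\varphi,\bar s)$ can be used as a coordinate. Write

$$
\varphi'-\varphi=A(\bar\varphi,\bar s),\qquad s'-s=E(\bar\varphi,\bar s).
$$

Reversibility says that $(-\varphi',s')\mapsto(-\varphi,s)$ is also a step. So $A$ is even in $\bar\varphi$ and $E$ is odd. Write $E=\bar\varphi K$, with $K$ even in $\bar\varphi$. In particular, $D(P)=0$ forces $\bar\varphi=0$ and $E=0$, so $F(P)=P$.

By (10), $D_s$ and $A_{\bar s}$ lie in $[\nu/2,2\nu]$. Also, $|D_{\varphi\varphi}|$, $|A_{\bar\varphi\bar\varphi}|$ and the $C^2$ norm of $K$ are bounded by a number $\eta$ for which $\eta$, $\eta\nu$ and $\eta/\nu$ are all small.

At $P$, put $A_0=A_{\bar s}$ and $K_0=K$. The multipliers of $F$ are $(2\pm\sqrt{A_0K_0})/(2\mp\sqrt{A_0K_0})$. The trace hypothesis therefore means that $K_0\ne0$. The point $P$ is elliptic if $K_0<0$. If $K_0>0$, it is a saddle with positive multipliers, whose unstable and stable slopes are $\pm\sqrt{K_0/A_0}$.

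Let $\Gamma\subset\{s\le B\}$ be an invariant graph, and let $\chi$ be the increasing map of $\varphi$ that $F$ induces on it. If $P$ is elliptic, then $P\notin\Gamma$. Otherwise $F$ would preserve the half of $\Gamma$ with $\varphi>0$. All iterates under $DF(P)$ of a limiting secant vector would then stay in a closed half-plane, which is impossible for a nontrivial rotation.

**No contact away from $P$.** Suppose that $\Gamma$ touches $B$ at $(\varphi_2,s_2)$ with $\varphi_2\neq0$. By reflection we may take $\varphi_2>0$. By (8), $s_2-1\ge\varphi_2^2/2$.

The displacements

$$
\chi(\varphi_2)-\varphi_2=D(\varphi_2,s_2),\qquad \varphi_2-\chi^{-1}(\varphi_2)=D(-\varphi_2,s_2)
$$

have the same sign. Their sum is at least $\nu(s_2-1)-\eta\varphi_2^2>0$, so both are positive. On the other hand, $\chi(0)\le0$, because $\Gamma$ passes through or below $P$. Let $\varphi_1$ be the largest fixed point of $\chi$ in $[0,\varphi_2)$.

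If $\varphi_1=0$, then $P\in\Gamma$, so $P$ is a saddle. The part of $\Gamma$ just to its right lies on the unstable manifold. That manifold has positive slope and so rises above $B$, a contradiction.

If $\varphi_1>0$, then $F$ has a fixed point $(\varphi_1,s_1)$. Both $A$ and $K$ vanish there, so $|s_1-1|\le(\eta/\nu)\varphi_1^2$.

Consider the step $(\varphi^-,s^-)\mapsto(\varphi_2,s_2)$ on $\Gamma$. We have $\varphi_1<\varphi^-<\bar\varphi<\varphi_2$. Since $K$ is even and vanishes at $(\varphi_1,s_1)$,

$$
|E|\le\eta\,\bar\varphi\,\big(|\bar s-1|+2\bar\varphi^2\big).
$$

As $\bar s=s_2-E/2$, it follows that $\bar s-1\ge\bar\varphi^2/3$. Hence

$$
|E|\le7\eta\,\bar\varphi\,(\bar s-1),\qquad A\ge\frac\nu4(\bar s-1).
$$

By (8), $B(\varphi_2)-B(\varphi^-)\ge\bar\varphi A$. Therefore

$$
s^--B(\varphi^-)=B(\varphi_2)-B(\varphi^-)-E\ \ge\ \bar\varphi\,(\bar s-1)\Big(\frac\nu4-7\eta\Big)>0 .
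$$

This contradicts $\Gamma\subset\{s\le B\}$.

**Detachment.** If $P$ is elliptic, no invariant graph touches $B$. So $d>0$ at the given angle, and hence on a neighborhood of it.

If $P$ is a saddle, it continues under changes of $\epsilon$ to a saddle $(0,s_*)$. Since $\partial_\epsilon D(P)\ne0$, we have $s_*<1$ on one side of the given angle.

Suppose that $d=0$ for a sequence of angles approaching from that side. By compactness of the graphs and the previous step, the contact points tend to $P$. They satisfy $s\ge1>s_*$, so they lie outside the closed sector bounded by the two lower branches of the saddle.

Any nearby point outside that sector follows the upper unstable branch in forward time, or the upper stable branch in backward time, out to a fixed distance. At that distance both branches lie strictly above $B$, because their slopes are nonzero while $B'(0)=0$. So the orbit of the contact point leaves $S$, a contradiction. Hence $d>0$ on an open interval adjacent to the given angle. ∎

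## References

1. L. D. Smith, P. B. Umbanhowar, J. M. Ottino and R. M. Lueptow, Phys. Rev. E **96**, 042213 (2017).
2. J. M. Ottino, *The Kinematics of Mixing* (Cambridge University Press, 1989).
3. R. Sturman, S. W. Meier, J. M. Ottino and S. Wiggins, J. Fluid Mech. **602**, 129 (2008).
4. G. Juarez, R. M. Lueptow, J. M. Ottino, R. Sturman and S. Wiggins, EPL **91**, 20003 (2010).
5. T. F. Lynn, J. M. Ottino, P. B. Umbanhowar and R. M. Lueptow, arXiv:1906.02807.
6. I. C. Christov, R. M. Lueptow, J. M. Ottino and R. Sturman, arXiv:1404.4660.
7. M. Hénon and J. Wisdom, Physica D **8**, 157 (1983).
8. M. R. Sales, M. Mugnaine, L. C. de Souza, I. L. Caldas, E. D. Leonel and J. D. Szezech Jr., arXiv:2603.17120.
9. Yu. A. Kubyshin, O. Larreal, R. Ramírez-Ros and T. M. Seara, arXiv:1609.04308.
10. K. R. Meyer, Trans. Amer. Math. Soc. **149**, 95 (1970).
11. A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes* (Orsay, 1984–85); A. Epstein, Bull. London Math. Soc. **44**, 39 (2012).
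12. J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962); C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–34.
13. R. de la Llave, A. González, À. Jorba and J. Villanueva, Nonlinearity **18**, 855 (2005).
14. M. R. Herman, Astérisque **103–104** (1983), Ch. I.
15. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer), Ch. 4; R. Moeckel, Ergodic Theory Dynam. Systems **10**, 185 (1990).
16. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Ch. 5.
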